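# Cavity QED with a dephased weak oscillator: the population critical atom number is enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate deterministic transfer of a qubit between two rare earth ions in separate cavities when the optical transitions suffer white-noise dephasing. For the usual Raman schemes the transfer amplitude is at most $1/(1+N_{\rm ph}/2)$, where the critical atom number $N_{\rm ph}$ is set by $T_2$. We show that spare hyperfine levels and a reset of the excited state allow this to be raised arbitrarily close to $1/(1+N_{\rm pop}/2)$, where $N_{\rm pop}$ is set by $T_1$, however strong the dephasing. No single-photon protocol does better. With local quantum registers, arbitrarily faithful one-way transfer is possible if and only if $N_{\rm pop}<2(\sqrt2-1)$. The same method removes dephasing from the conditional optical phase shift.

## I. Introduction

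Quantum networks need a reversible way of moving states between atoms and light [1]. Rare earth dopants are attractive nodes because their hyperfine coherence can last for hours [2], and single ions are now read out in cavities and used as photon sources [3]. Their optical transitions are weak, however, and usually much broader than their lifetimes imply.

McAuslan, Longdell and Sellars [4] showed that state transfer and conditional phase shifts survive in the bad cavity regime to which weak oscillators lead. They described a realistic ion by two critical atom numbers,

$$N_{\rm pop}=\frac{\gamma\kappa}{g^2},\qquad N_{\rm ph}=\frac{2\gamma_h\kappa}{g^2}.\tag{1}$$

Here $g$ is the ion-cavity coupling, $\kappa$ the cavity field decay rate, $\gamma=1/T_1$, and $\gamma_h=1/T_2=\gamma/2+\gamma_p$, with $\gamma_p$ the excess dephasing rate. They concluded that a small $N_{\rm pop}$ suffices for collecting photons, but that coherent operations also require a small $N_{\rm ph}$.

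Later work has kept this picture. The optimal storage and retrieval efficiency $C/(1+C)$ of Gorshkov *et al.* [5] has $C=2/N_{\rm ph}$. Dephasing enters the bound of Tissot and Burkard [6] in the same way, and it remains part of the standard figure of merit [7]. Noise with a finite correlation time can be suppressed by detuning [8] or dynamical decoupling [9], and Batool, Arrazola and Rabl [10] have recently protected state transfer against quasistatic noise. These methods rely on the noise having a memory. Heralded repetition [11] tolerates other errors but needs two-way communication.

Here we remove the limit set by $N_{\rm ph}$ for memoryless dephasing, using one photon and no heralding. We excite both qubit states equally, so that a dephasing event reveals nothing about the qubit and can be undone. This is the Knill–Laflamme principle [12]. It has been used to keep a signal while correcting noise in sensing [13], and to protect gates from a dephasing ancilla [14]. Lindner and Rudolph [15] noted that dephasing common to two excited states spares a polarization qubit. Our contribution is to protect the emission and absorption of a photon in a definite temporal mode, with no loss of cooperativity, and to show that this is optimal.

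We first find the limits that apply to any control of the ions. We then describe the scheme and derive its master equation, survey some rare earth systems, and finish with state transfer and conditional phase shifts.

## II. The limits of strong coupling

Each ion has ground states $|g,m\rangle$ and excited states $|e,m\rangle$, where $m$ labels the nuclear spin. We write

$$|1\rangle=|g,1\rangle,\quad |2\rangle=|g,2\rangle,\quad |3\rangle=|e,1\rangle,\quad \sigma=|1\rangle\langle3|,$$

and let $\Pi$ project onto the excited states. The cavity couples to one resolved line, through $H_g=g(a^\dagger\sigma+a\sigma^\dagger)$ with $\hbar=1$.

A jump operator $L$ contributes $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ to the master equation. Following [4], dephasing acts on the electronic state and decay preserves the nuclear spin. Dephasing then has the jump operator $\sqrt{2\gamma_p}\,\Pi$. Decay has one operator $\sqrt\gamma\sum_m|g,m\rangle\langle e,m|$ for each group of lines sharing a frequency. One of these operators is $\sqrt\gamma\,\sigma$. We take $\gamma>0$ and neglect ground state decoherence.

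Identical nodes $j=1,2,\dots$ are joined by a lossless one-way channel with vacuum input. This adds the cascaded term [16] $\mathcal C[\sqrt{2\kappa}\,a_j]$, where

$$\mathcal C[c_j]\rho=\Big(\sum_jc_j\Big)\rho\Big(\sum_jc_j\Big)^\dagger-G\rho-\rho G^\dagger,\qquad G=\frac12\sum_jc_j^\dagger c_j+\sum_{k<j}c_j^\dagger c_k.\tag{2}$$

We define

$$\Gamma=\frac{2g^2}{\kappa},\qquad \eta(N)=\frac1{1+N/2},$$

so that $\eta_{\rm pop}\equiv\eta(N_{\rm pop})=\Gamma/(\Gamma+\gamma)$.

In a *protocol*, each of two nodes applies arbitrary operations to its ion and to a local register for a finite time. There is no prior entanglement, other communication or postselection. The result is a channel $\Lambda$ from the sender's qubit, spanned by $|1\rangle$ and $|2\rangle$, to the receiver's. Its transfer amplitude is

$$\xi=\langle2|\Lambda(|2\rangle\langle1|)|1\rangle .$$

If $p_m$ is the probability that $|m\rangle$ arrives correctly, the fidelity averaged over pure inputs is

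$$\bar F=\frac{2+p_1+p_2+2\,{\rm Re}\,\xi}{6}\le\frac{2+|\xi|}{3}.\tag{3}$$

To bound all protocols at once, we go to the interaction picture of the empty cavities and the optical continua. Ion $j$ then couples to light through $\sigma_j^\dagger\Phi_j(t)+{\rm h.c.}$, where $\Phi_j=ga_j+\sqrt\gamma\,d_j$ and $d_j$ is the free-space field of the line $3\to1$. All other noise is counted among the local operations.

An empty cavity reflects each frequency with unit modulus. In terms of the input field $b$ of the channel we therefore have

$$\Phi_j(\omega)=e^{i\phi_j(\omega)}\sqrt{\Gamma_\omega}\,b(\omega)+\sqrt\gamma\,d_j(\omega),\qquad \Gamma_\omega=\frac{2\kappa g^2}{\kappa^2+\omega^2}\le\Gamma,$$

with real $\phi_j$. The fields $w_j=\Phi_j/\sqrt{\Gamma_\omega+\gamma}$ are canonically normalized, and

$$w_2=\tau w_1+\sqrt{1-|\tau|^2}\,w_\perp,\qquad |\tau(\omega)|=\frac{\Gamma_\omega}{\Gamma_\omega+\gamma}\le\eta_{\rm pop},\tag{4}$$

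where $w_\perp$ is independent of $w_1$.

Equation (2) holds for any propagation delay, so we may let the sender finish before the receiver starts. The sender acts only on $w_1$ and leaves $w_\perp$ in vacuum. The receiver acts only on $w_2$. By (4), every protocol is an encoding, followed by a pure loss of power transmission $\eta_{\rm pop}^2$, followed by a decoding. The extra loss at $\omega\ne0$ is included in the decoding.

If $\eta_{\rm pop}^2\le1/2$, beam splitters could supply two identical receivers from one sender. The link would then be one arm of a symmetric cloner, whose average fidelity is at most $5/6$ [17].

Next call a protocol *single-photon* if the sender puts no photon into $w_1$ for input $|1\rangle$ and at most one for input $|2\rangle$. After purification the two encoded states are

$$|\varphi_1\rangle|{\rm vac}\rangle\quad\text{and}\quad|\varphi_2\rangle|{\rm vac}\rangle+|\chi\rangle,$$

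where $|\chi\rangle$ contains one photon. They are orthogonal, so $\langle\varphi_1|\varphi_2\rangle=0$. Tracing out the sender thus maps $|2\rangle\langle1|$ to $|h\rangle\langle{\rm vac}|$, where $|h\rangle=\langle\varphi_1|\chi\rangle$ is a one-photon vector of norm at most one. The loss multiplies this operator by $\eta_{\rm pop}$, and decoding cannot increase its trace norm.

**Result 1.** *Every single-photon protocol has $|\xi|\le\eta(N_{\rm pop})$. If $N_{\rm pop}\ge2(\sqrt2-1)$, every protocol has $\bar F\le5/6$.*

The familiar schemes obey a tighter bound. Call a protocol *dark* if it uses no register, the receiver starts in $|1\rangle$, and every control Hamiltonian and jump operator annihilates $|1\rangle$. This covers the $\Lambda$ schemes of [1,4–6], with any pulse shapes and detunings.

Let $|o\rangle$ be the state with both ions in $|1\rangle$ and both cavities empty. In a dark protocol all jump operators annihilate $|o\rangle$. The evolution of $|\psi\rangle\langle o|$, and hence $\xi$, then depends on them only through $\sum L^\dagger L$. We may therefore replace the dephasing by the operators $\sqrt{2\gamma_p}\,|1\rangle\langle e,m|$ without changing $\xi$.

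The modified ion decays on $3\to1$ at the rate $2\gamma_h$. The protocol is single-photon, because emission leaves the sender in $|1\rangle$ and no control moves it from there. Result 1 now gives:

**Result 2.** *Every dark protocol has $|\xi|\le\eta(N_{\rm ph})$.*

By (3), strong dephasing limits such protocols to the classical fidelity $2/3$. To do better we will drive the state $|1\rangle$ as well.

## III. Correctable dephasing processes

Let $Q$ be a space of ground states $|m\rangle=|g,m\rangle$ that includes $|1\rangle$ and $|2\rangle$. To each of these we assign a spare spin state $\bar m$ and a *decoy* level $|m'\rangle=|e,\bar m\rangle$, which does not couple to the cavity. For $0<\theta\le\pi/2$ define an isometry $E$ on $Q$ by

$$E|2\rangle=\cos\theta\,|2'\rangle+\sin\theta\,|3\rangle,\qquad E|m\rangle=|m'\rangle\quad(m\ne2).\tag{5}$$

Outside $Q$ we set $E=0$. We apply three controls.

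1. A weak detuned drive,
$$H_c=\Delta\sum_j\Pi_j-\epsilon\Delta\,(v+v^\dagger),\qquad v=\sum_ju_j(s)E_j.$$
The real envelopes $u_j$ are smooth functions of the slow time $s=\epsilon^2t$ on a fixed finite interval.

2. A reset with jump operator $\sqrt R\,M$ on each ion. Here $M$ is a partial isometry from excited to ground states with $ME=1$ on $Q$. Unless stated otherwise, $M=E^\dagger$.

3. A repump, at any positive rate, which acts only on ground states outside $Q$ and returns them to $Q$.

The drive dresses a state $|\psi\rangle$ into approximately $|\psi\rangle+\epsilon uE|\psi\rangle$. A dephasing jump leaves $E|\psi\rangle$, in which the qubit is intact, and the reset restores $|\psi\rangle$. Damage is done only if the ion decays before it is reset.

For the derivation we allow any decay operators $J_k$ from excited to ground states with $\sum J_k^\dagger J_k=\gamma\Pi$. Let $\mathcal S$ be the channel on $Q$ that consists of applying $E$, letting the ion decay through the $J_k$, and repumping. We also write

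$$A=|1\rangle\langle2|,\qquad n=|2\rangle\langle2|,\qquad\lambda_j=u_j\sin\theta.$$

**Weak drive.** We use adiabatic elimination in the manner of [18], keeping track of jumps that leave an ion excited. Write the full generator as $\mathcal L_0+\epsilon\mathcal L_1$, where $\mathcal L_1=-i[V+V^\dagger,\,\cdot\,]$ and $V=-\Delta v$.

Count each photon and each excited ion as one quantum. Then $\mathcal L_0$ never creates quanta, so operators involving at most two quanta form a finite-dimensional invariant space. Excited ions decay, photons leak out, and the repump returns the ions to $Q$. Hence $e^{t\mathcal L_0}$ converges on this space to a channel $\mathcal P$. Its range consists of the *slow* operators, those with all ions in $Q$ and all cavities empty.

We have $\mathcal P\mathcal L_0=0$, and $\mathcal L_0$ is invertible on the kernel of $\mathcal P$. Also, $\mathcal L_0$ preserves the difference between the numbers of quanta in ket and bra, so $\mathcal P$ annihilates operators for which this difference is nonzero.

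For an operator $Y$ with one quantum in its ket and a slow bra, $\mathcal L_0Y=-ZY$. Here $Z=iH_0+\frac12\sum L^\dagger L$ is built from the Hamiltonian and jump operators of $\mathcal L_0$. Define

$$X=-iZ^{-1}V,\qquad \rho_1=X\rho_0+\rho_0X^\dagger,\qquad \rho_2=-\mathcal L_0^{-1}(1-\mathcal P)\mathcal L_1\rho_1,$$

and let the slow state $\rho_0(s)$ obey $d\rho_0/ds=\mathcal P\mathcal L_1\rho_1$.

Substitution shows that $\rho_0+\epsilon\rho_1+\epsilon^2\rho_2$ satisfies the full master equation up to a remainder of trace norm $O(\epsilon^3)$. The exact evolution does not increase the trace norm, and it lasts a time $O(\epsilon^{-2})$. For a slow initial state, the exact solution therefore stays within $O(\epsilon)$ of $\rho_0$.

Expanding the commutator and using $ZX=-iV$ gives

$$\mathcal P\mathcal L_1\rho_1=-iV^\dagger X\rho_0+i\rho_0X^\dagger V+\mathcal P\big(ZX\rho_0X^\dagger+X\rho_0X^\dagger Z^\dagger\big).$$

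Since $\mathcal P\mathcal L_0(X\rho_0X^\dagger)=0$, the last term equals $\sum_L\mathcal P(LX\rho_0X^\dagger L^\dagger)$.

Now put $Z=i\Delta\sum_j\Pi_j+Z'$, where $Z'$ does not depend on $\Delta$. Multiplying $ZX=i\Delta v$ on the left by $v^\dagger$ gives

$$-iV^\dagger X=i\Delta\,v^\dagger v-v^\dagger Z'X.$$

Because $E$ is an isometry, $v^\dagger v=\sum_ju_j^2$ is a number on the slow states. The light shift therefore cancels, leaving

$$\frac{d\rho_0}{ds}=-\big(v^\dagger Z'X\rho_0+{\rm h.c.}\big)+\sum_L\mathcal P\big(LX\rho_0X^\dagger L^\dagger\big).\tag{6}$$

**Large detuning.** Let $X_e$ be the part of $X$ with an excited ion, and $\alpha_j$ the part with a photon in cavity $j$. Set $x_j=\sigma_jX_e$ and $\beta_j=\sqrt{2\kappa}\sum_{k\le j}\alpha_k$. The photon components of $ZX=i\Delta v$ are

$$\kappa\alpha_j+\sqrt{2\kappa}\,\beta_{j-1}+igx_j=0.\tag{7}$$

These do not involve $\Delta$. Eliminating the $\alpha_j$ from the remaining components gives $[i\Delta+O(1)]X_e=i\Delta v$, so $X_e=v+O(1/\Delta)$.

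We drop terms of order $1/\Delta$ from here on, so that $x_j=\lambda_jA_j$. Equation (7) gives $\beta_j=-\beta_{j-1}-i\sqrt\Gamma x_j$, with solution

$$\beta_j=-i(-1)^j\sum_{k\le j}c_k,\qquad c_k=(-1)^k\sqrt\Gamma\,\lambda_kA_k.$$

The cavity contribution to $v^\dagger Z'X$ is

$$\sum_jig\,x_j^\dagger\alpha_j=\sum_j\Big(\frac\Gamma2x_j^\dagger x_j-i\sqrt\Gamma\,x_j^\dagger\beta_{j-1}\Big)=\frac12\sum_jc_j^\dagger c_j+\sum_{k<j}c_j^\dagger c_k.$$

The cavity jump operator maps $X$ to the last of the $\beta_j$. Together these terms contribute $\mathcal C[c_j]\rho_0$ to (6).

The repump annihilates $X$. The reset, decay and dephasing of ion $j$ contribute

$$u_j^2\big[-(R+\gamma+2\gamma_p)\rho_0+R\rho_0+\gamma\mathcal S_j\rho_0+2\gamma_p\,\mathcal PY_j\big],\qquad Y_j=E_j\rho_0E_j^\dagger.\tag{8}$$

It remains to find $\mathcal PY_j$. Neither the detuning nor the dephasing acts on $Y_j$, and $M^\dagger ME=E$. Hence

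$$\mathcal L_0Y_j=-(R+\gamma)Y_j+R\rho_0+\sum_kJ_kY_jJ_k^\dagger+W+W^\dagger,\qquad W=-ig\,a_j^\dagger\sigma_jY_j.$$

The operator $W$ has an excited ion in its bra and none in its ket, so $\mathcal L_0W=i\Delta W+O(1)$. The channel $\mathcal P$ has norm one for every $\Delta$, and $\mathcal P\mathcal L_0W=0$. It follows that $\mathcal PW=O(1/\Delta)$. Applying $\mathcal P$ to the equation for $\mathcal L_0Y_j$ now gives

$$\mathcal PY_j=\frac{R\rho_0+\gamma\mathcal S_j\rho_0}{R+\gamma}.$$

We insert this in (8). The omitted terms change the generator by $O(1/\Delta)$, and so change its solution by $O(1/\Delta)$ on the fixed interval of $s$.

**Result 3.** *For any $g,\kappa,\gamma>0$ and $\gamma_p,R\ge0$, a slow initial state evolves according to*

$$\frac{d\rho}{ds}=\mathcal C\big[(-1)^j\sqrt\Gamma\lambda_jA_j\big]\rho+\gamma_R\sum_ju_j^2(\mathcal S_j-1)\rho,\qquad \gamma_R=\gamma\,\frac{R+2\gamma_h}{R+\gamma}.\tag{9}$$

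*The trace-norm error is at most $K_1/\Delta+K_2(\Delta)\,\epsilon$ for large $\Delta$ and small $\epsilon$. The constant $K_1$ is independent of $\Delta$ and $\epsilon$, and $K_2$ is independent of $\epsilon$.*

Dephasing enters only through $\gamma_R$, which falls from $2\gamma_h$ to $\gamma$ as $R$ grows.

**Decay of the decoys.** The decoys add spontaneous emission of their own, which might be expected to cancel the gain. We return to spin-preserving decay and assume that the decoy lines in use share a frequency. They then have the single decay operator $\sqrt\gamma\sum_m|g,\bar m\rangle\langle m'|$. We choose the repump operator proportional to $\sum_m|m\rangle\langle g,\bar m|$. With $q=1-\cos\theta$ this gives

$$\mathcal S\rho=\sin^2\!\theta\,A\rho A^\dagger+(1-qn)\rho(1-qn).$$

Using $2q-q^2=\sin^2\theta$ and $q/\sin\theta=\tan(\theta/2)$, we find

$$u^2(\mathcal S-1)=\lambda^2\big(\mathcal D[A]+\tan^2(\theta/2)\,\mathcal D[n]\big).\tag{10}$$

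At small $\theta$ the decoys scatter many photons. They do so at nearly the same rate for all states in $Q$, and the total dephasing they cause vanishes as $\theta\to0$.

The amplitude of $|2\rangle$ is damped as it would be for an ion with decay rate $\gamma_*=\gamma_R/\cos^2(\theta/2)$. The corresponding critical atom number is

$$N_*=\frac{N_R}{\cos^2(\theta/2)},\qquad N_R=N_{\rm pop}+\frac{\gamma}{R+\gamma}\,(N_{\rm ph}-N_{\rm pop}).\tag{11}$$

Thus $N_*\to N_{\rm pop}$ as $R\to\infty$ and $\theta\to0$. For a qubit with $\theta=\pi/2$ there is only one decoy, so no two lines need share a frequency, and $N_*=2N_R$.

## IV. Ion and reset parameters

The full scheme for a qubit uses four nuclear spin states. These are available in Pr, Eu and the odd isotopes of Nd and Er. The reset need not be fast compared with the cavity, since

$$\frac{N_R}{N_{\rm pop}}=\frac{R+2/T_2}{R+1/T_1},$$

which is already below two for $R=2/T_2$.

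Table I uses the lifetimes collected in [4] and, as that work does, treats all the dephasing as white. Critical atom numbers are inversely proportional to the resonator quality factor, so any reduction relaxes the required quality factor in proportion.

**Table I.** The dephasing penalty for dark protocols, and with a reset rate $R=10^5\,{\rm s}^{-1}$.

| System | $T_1$ (µs) | $T_2$ (µs) | $N_{\rm ph}/N_{\rm pop}$ | $N_R/N_{\rm pop}$ |
|---|---|---|---|---|
| Pr:Y₂SiO₅ | 164 | 152 | 2.2 | 1.07 |
| Pr:YAG | 230 | 20 | 23 | 1.92 |
| Nd:YVO₄ | 100 | 27 | 7.4 | 1.58 |
| Er:Y₂SiO₅ | 11400 | 4080 | 5.6 | 1.00 |
| Er:LiNbO₃ | 2000 | 80 | 50 | 1.24 |
| Eu:Y₂SiO₅ | 1900 | 2600 | 1.5 | 1.00 |

The reset is the demanding control, because it must not reveal which sublevel was occupied. It can be built from two fast steps. The first is a rotation of the excited sublevels taking $E|m\rangle$ to $|e,m\rangle$. The second is a spin-preserving transfer to the ground state. A candidate for the second step is stimulated emission into a crystal field level that relaxes by the rapid phonon processes discussed in [4].

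Applying these steps instantaneously, at random times with rate $R$, gives the generator $R\mathcal D[M]+R\mathcal D[\Pi]$. Result 3 covers this case with $2\gamma_p$ replaced by $2\gamma_p+R$. Then $\gamma_R\to2\gamma$ for large $R$, so even this simple version removes $\gamma_p$, at the cost of a factor of two.

The scheme has three practical limitations.

- It corrects only noise common to the excited sublevels used. Fluctuations of their splittings remain.
- The hyperfine structure must be resolved on the scale of $\Delta$, so that the components of $E$ can be driven separately.
- It is slower than Purcell-enhanced decay by a factor of order $\epsilon^{-2}$, and so relies on long ground state coherence. We have not optimized its speed or evaluated $K_1$ and $K_2$ for a particular crystal.

## V. Throw and catch with a decoy

We now apply (9) and (10) to two nodes, with $Q$ spanned by $|1\rangle$ and $|2\rangle$ and the receiver starting in $|1\rangle$. The state $|1,1\rangle$ is stationary in the effective equation. The transfer amplitude follows from the coherence

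$$\big(\psi_1|2,1\rangle+\psi_2|1,2\rangle\big)\langle1,1|.$$

With $\Gamma_*=\Gamma+\gamma_*$, its components obey

$$\frac{d\psi_1}{ds}=-\frac{\Gamma_*}2\lambda_1^2\psi_1,\qquad \frac{d\psi_2}{ds}=-\frac{\Gamma_*}2\lambda_2^2\psi_2+\Gamma\lambda_1\lambda_2\psi_1.\tag{12}$$

As in [1], we take the two pulses to be time reverses of one another:

$$\lambda_1=\sqrt f,\qquad\lambda_2=\sqrt{1-f},\qquad f(s)=\frac1{1+e^{-\Gamma_*s}}.$$

They are applied while $f$ rises from $\delta$ to $1-\delta$, where $0<\delta<1/2$. Initially $\psi_1=1$ and $\psi_2=0$. Since $df/ds=\Gamma_*f(1-f)$, equation (12) gives

$$\psi_1=\sqrt{\frac{1-f}{1-\delta}},\qquad \frac{d}{ds}\big(\sqrt f\,\psi_2\big)=\frac{\Gamma}{\Gamma_*\sqrt{1-\delta}}\,\frac{df}{ds}.$$

Integrating, we obtain

$$\xi=\eta(N_*)\,\frac{1-2\delta}{1-\delta}.\tag{13}$$

After the pulses the ions are left to return to $Q$, which cannot increase the error in Result 3. In the effective equation $p_1=1$, and complete positivity gives $p_2\ge\xi^2$. Therefore $\bar F\ge(3+2\xi+\xi^2)/6$.

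The protocol is single-photon. The sender's occupation of $|2\rangle$, $|2'\rangle$, $|g,\bar2\rangle$ and $|3\rangle$, plus the number of photons in $w_1$, is conserved. Result 1 therefore bounds it from above. To approach that bound we choose $R$ large and $\theta,\delta$ small, then $\Delta$ large, and finally $\epsilon$ small.

In this limit the $\mathcal D[n]$ term disappears and every jump ends in $|1,1\rangle$. The link becomes an amplitude damping channel with transmission $\eta_{\rm pop}^2$. For a maximally mixed input its coherent information is [19]

$$H_2\big(\eta_{\rm pop}^2/2\big)-H_2\big((1-\eta_{\rm pop}^2)/2\big),$$

where $H_2$ is the binary entropy. This is positive when $\eta_{\rm pop}^2>1/2$, and by continuity it is then positive for some finite choice of the controls.

A channel with positive coherent information transmits a qubit with arbitrarily small error when the qubit is encoded over enough independent uses [20]. The uses can be made independent to any accuracy by waiting and reinitializing the ions between them. Together with Result 1, this gives our main result.

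**Result 4.** *Consider the ions of Sec. II, with two spare spin states whose optical lines share a frequency. For every $\gamma_p$ and every ratio $g/\kappa$:*

*(a) The supremum of the transfer amplitude over single-photon protocols is*

$$\sup|\xi|=\frac1{1+N_{\rm pop}/2},$$

*and it is approached without a register.*

*(b) With registers, protocols with $\bar F$ arbitrarily close to one exist if and only if*

$$N_{\rm pop}<2(\sqrt2-1)\approx0.83.$$

Cooperativity thresholds derived from 50% transmission are familiar for linear transducers [21]. The threshold in (b) holds for a saturable, dephased emitter under arbitrary local control.

As an example, take Er:LiNbO₃ in a resonator with $N_{\rm pop}=0.04$, so that $N_{\rm ph}=2$. Every dark protocol has $|\xi|\le0.5$ and $\bar F\le5/6$. With $R=10^5\,{\rm s}^{-1}$, equation (13) approaches $\xi=0.953$ with one decoy and $\xi=0.976$ with two. The latter corresponds to $\bar F=0.984$.

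Real decay need not preserve the hyperfine label, but most of the gain survives without that assumption. Take $\theta=\pi/2$, with $|1'\rangle$ any second excited sublevel, and allow arbitrary $J_k$. The channel $\mathcal S$ then differs from the one in (10) by at most 2 in diamond norm.

Since $\lambda_1^2+\lambda_2^2=1$, the generator (9) changes by at most $2\gamma_R$. The pulses last less than $2\ln(1/\delta)/\Gamma$ in slow time, so the link changes by at most $2N_R\ln(1/\delta)$. Combining this with (13) gives, in the limit of Result 3,

$$1-|\xi|\le N_R+\frac{\delta}{1-\delta}+2N_R\ln\frac1\delta.\tag{14}$$

For small $N_R$ we choose $\delta=N_R$. With $R\ge2/T_2$ the error is then $O\big(N_{\rm pop}\ln(1/N_{\rm pop})\big)$, uniformly in the dephasing rate and the branching ratios.

## VI. Conditional phase shifts

In the gate of Duan and Kimble [22], a photon is reflected from a cavity holding an ion in either the coupled state $|1\rangle$ or an uncoupled state $|0\rangle$. The linear response found in [4], with $\gamma/2$ replaced by $\gamma_h$, gives the ratio of the two resonant reflection amplitudes as

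$$r=-\frac{2-N_{\rm ph}}{2+N_{\rm ph}}.$$

The phase shift of $\pi$ is lost once $N_{\rm ph}>2$.

To protect the gate we include $|0\rangle$ in $Q$. This takes three decoy lines of a common frequency, and so six spin states, as for nuclear spin $5/2$. We hold $\lambda$ constant. The operators $A$ and $n$ in (10) annihilate both $|0\rangle$ and $|1\rangle$, so in the effective equation the drive leaves this qubit undisturbed.

Let $\beta_{\rm in}$ be the single-photon amplitude arriving from the nodes upstream in (9), and $\beta_{\rm out}$ the amplitude passed downstream. Both are measured relative to reflection from empty cavities. An ion in $|0\rangle$ gives $\beta_{\rm out}=\beta_{\rm in}$. For an ion in $|1\rangle$, absorbing the sign $(-1)^j$ into $\lambda$, the amplitude $\psi$ of $|2\rangle$ obeys

$$\frac{d\psi}{ds}=-\frac{\Gamma_*\lambda^2}{2}\psi-\sqrt\Gamma\lambda\,\beta_{\rm in},\qquad \beta_{\rm out}=\beta_{\rm in}+\sqrt\Gamma\lambda\,\psi.$$

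For a component varying as $e^{-i\nu s}$, the ratio of reflection amplitudes is therefore

$$r(\nu)=1-\frac{\Gamma\lambda^2}{\Gamma_*\lambda^2/2-i\nu},\qquad r(0)=-\frac{2-N_*}{2+N_*}.\tag{15}$$

By (11), a sufficiently narrowband photon can be given a conditional phase of $\pi$ whenever $N_{\rm pop}<2$. The contrast approaches that of an ion with no excess dephasing. This is also the contrast on which the coherent single dopant detection proposed in [4] relies.

## VII. Conclusion

We have shown that white-noise dephasing of the optical transition places no limit on the fidelity of state transfer between cavity-coupled ions, provided spare hyperfine levels and a reset are available. The phase critical atom number bounds protocols that leave one qubit state dark. Exciting both states replaces it by the number in (11), which tends to the population critical atom number. The resulting transfer amplitude is optimal among single-photon protocols, and the threshold $N_{\rm pop}=2(\sqrt2-1)$ for faithful one-way transfer is exact. The price is a longer operation time, which the long hyperfine coherence of rare earth ions makes them well suited to pay.
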